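\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fset}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{{\cal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cgrp}{c_{\mathrm{grp}}}

\begin{document}

\title{{\bf On Zero-Error Group Codes and Forbidden Subgraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em zero-error code} for a graph $G$ is an independent set in a strong power of $G$, and the Shannon capacity of $G$ is the supremum of the rates of such codes.
A code is a {\em group code} if it is a subgroup of a product of groups, where the groups are placed on the vertices of $G$ in an arbitrary way.
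For a graph $H$, let $s(H)$ be the supremum of the rates of zero-error group codes over all graphs whose complement has no copy of $H$.
We prove that $s(H)$ is finite if and only if $H$ is bipartite, and that $s(K_{t,t})$ lies between $2^{\Omega(t)}$ and $2^{O(t \log t)}$.
The upper bound depends neither on the number of vertices nor on the length of the code, although the minrank and the Lov\'asz $\vartheta$-function of these graphs can be polynomial in the number of vertices.
Its proof is based on an orthogonal representation that is adapted to the code and is not a tensor power.
Whether the bound holds for unrestricted codes remains open.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on a vertex set $V$. A set $C \subseteq V^k$ is a {\em zero-error code} for $G$ if every two distinct words $x,y \in C$ have a coordinate $i$ for which $\{x_i,y_i\}$ is an edge of the complement $\overline{G}$.
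The {\em rate} of $C$ is $|C|^{1/k}$, and the {\em Shannon capacity} $c(G)$ is the supremum of the rates of all zero-error codes for $G$~\cite{Shannon56}.
It is at least the independence number $\alpha(G)$. The two standard upper bounds on it are the $\vartheta$-function of Lov\'asz~\cite{Lovasz79} and the minrank of Haemers~\cite{Haemers79}.

Call a graph {\em $H$-free} if it has no subgraph isomorphic to $H$. For which graphs $H$ is $c(G)$ bounded over all $G$ with an $H$-free complement?
The case of the triangle goes back to Erd\H{o}s, McEliece, and Taylor~\cite{ErdosMT71}, and it motivated the study of minrank and forbidden subgraphs by Haviv~\cite{Haviv19}.
If $H$ is a forest, then $H$-free graphs have bounded chromatic number, so the capacity is bounded.
If $H$ is not bipartite, then the capacity is unbounded. This follows from the superexponential lower bounds on multicolor Ramsey numbers found in 2026, by OpenAI for the triangle and by Steiner for all odd cycles (see~\cite{Steiner26}).
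The bipartite graphs that contain a cycle remain, and for them the standard bounds do not decide the question. Haviv~\cite{Haviv19} showed that the minrank can be polynomial in the number of vertices for every such $H$, and the $\vartheta$-function can be polynomial as well (see Section~\ref{sec:applications}).

In this work we answer the question for group codes.
A set $\Gamma \subseteq V^k$ is a {\em group code} if there are groups $A_1,\ldots,A_k$, whose underlying sets are subsets of $V$, such that $\Gamma$ is a subgroup of $A_1 \times \cdots \times A_k$.
The groups need not be abelian, they may vary with the coordinate, and they need not be related to the edges of $G$.
Linear codes, additive codes, and their cosets are group codes under every labeling of the vertices.
So are Shannon's optimal code for the pentagon, the subgroup codes of Buys, Polak, and Zuiddam~\cite{BuysPZ25}, and the codes obtained from Ramsey colorings.
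Let $\cgrp(G)$ be the supremum of the rates of the zero-error group codes for $G$, so that $\alpha(G) \leq \cgrp(G) \leq c(G)$, and put
\[ s(H) = \sup \{ \cgrp(G) \mid \overline{G} \mbox{ is $H$-free} \}. \]

\subsection{Our Contribution}

Our main result is the following dichotomy.

\begin{theorem}\label{thm:dichotomy}
For every graph $H$, $s(H)$ is finite if and only if $H$ is bipartite.
\end{theorem}

The new part of Theorem~\ref{thm:dichotomy} is the finiteness. The other direction is a short deduction from~\cite{Steiner26}.
For complete bipartite graphs we determine $s(H)$ up to a logarithmic factor in the exponent.

\begin{theorem}\label{thm:Ktt}
For every integer $t \geq 2$,
\[ \lfloor 2^{t/2} \rfloor^{1/2} \leq s(K_{t,t}) \leq (400t)^{2t}. \]
\end{theorem}

Thus, while no function of $\alpha(G)$ bounds $\cgrp(G)$, a function of the bipartite analogue of $\alpha(G)$ does.
The upper bound is the special case $C=\Gamma$ of the next theorem, which compares an arbitrary zero-error code with any group code that contains it.

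\begin{theorem}\label{thm:main}
Let $t \geq 2$, let $G$ be a graph on $V$ whose complement is $K_{t,t}$-free, and let $\Gamma \subseteq V^k$ be a group code. Then every zero-error code $C \subseteq \Gamma$ for $G$ satisfies
\[ |C| \leq (20\sqrt{t})^k \cdot |\Gamma|^{1-\frac{1}{4t}}. \]
\end{theorem}

The closest earlier result is due to Guruswami and Riazanov~\cite{GuruswamiR21} (see also~\cite{CalderbankFGLS93}).
They used the polynomial method to show that if $\overline{G}$ is a $d$-regular Cayley graph of the additive group of $\Fset_q$, then zero-error codes that are linear over $\Fset_q$ have rate at most $q^{d/(q-1)}$.
This quantity is bounded when $\overline{G}$ is $K_{t,t}$-free.
Their argument needs both the Cayley structure and linearity over the whole alphabet, and Theorem~\ref{thm:main} needs neither.

Our proof follows Lov\'asz~\cite{Lovasz79} in assigning orthogonal vectors to non-confusable words.
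We start from the tensor power of the signed vertex-edge incidence vectors of $\overline{G}$, and then delete most of its entries by a rule that depends on the code.
The rule preserves all the required orthogonality relations exactly.
It remains to count the entries that survive. A direct count loses a factor of about $k!$, and we reduce the loss to an exponential one using the tight sets of a polymatroid associated with the code~\cite{Edmonds70}.
This step, in which an ordering is replaced by a short integer vector, is similar in spirit to Fredman's bound for the set maxima problem (see~\cite{GrahamYY80}).

We stress that we do not prove the analogous bound on $c(G)$ itself.
The first half of the proof applies to all codes, but the second half uses the regularity of the projections of a group code.
We believe that this restriction can be removed.

\begin{conjecture}
For every bipartite graph $H$, the Shannon capacity is bounded over all graphs with an $H$-free complement.
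\end{conjecture}

\subsection{Applications}\label{sec:applications}

We describe three consequences of our results.

\paragraph{Random Graphs.}
Fix $0<\eps<1$ and let $G$ be the random graph $G(n,1-n^{-\eps})$.
With high probability, its $\vartheta$-function is of order $n^{(1-\eps)/2}$~\cite{CojaOghlan05}, and its minrank over any fixed field is $\Omega(n^{1-\eps}/\log n)$~\cite{GolovnevRW18,AlonBGMM20}.
On the other hand, the expected number of copies of $K_{t,t}$ in $\overline{G}$ is at most $n^{2t-\eps t^2}$, which tends to $0$ for $t>2/\eps$.
By Theorem~\ref{thm:Ktt}, with high probability $\cgrp(G)$ is at most a constant that depends only on $\eps$.
This holds simultaneously for all the ways of placing groups on the vertices.

\paragraph{Codewords Avoiding a Prescribed Set.}
Let $A$ be a finite group and let $S \subseteq A$ be a symmetric set that does not contain the identity.
If the Cayley graph of $A$ with respect to $S$ is $K_{t,t}$-free, then by Theorem~\ref{thm:Ktt} every subgroup of $A^k$ of size larger than $(400t)^{2tk}$ has a non-identity element with no coordinate in $S$.
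This is a statement in the style of the Chevalley--Warning theorem that holds in every finite group.
Related existence questions for MDS codes were studied by Sun and Wootters~\cite{SunW26}. Here nothing is assumed about the distance of the code or of its dual.

For an explicit example, take $q=2^m$, $A = \Fset_q^2$, and $S = \{(a,a^3) \mid a \in \Fset_q \setminus \{0\}\}$.
The values of $a+b \neq 0$ and $a^3+b^3$ determine the pair $\{a,b\}$, so two vertices of the Cayley graph have at most two common neighbors, and we may take $t=3$.
Since $1200^6 < 2^{62}$, every $\Fset_2$-subspace of $A^k$ of dimension at least $62k$ has a nonzero vector with no coordinate in $S$, however large $m$ is.

\paragraph{Additive Structure of Zero-Error Codes.}
Gowers, Green, Manners, and Tao~\cite{GowersGMT25} proved that a nonempty set $C$ in a finite vector space over $\Fset_2$ with $|C+C| \leq K|C|$ is covered by at most $2K^{12}$ cosets of a subspace of size at most $|C|$.
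Applying Theorem~\ref{thm:main} in each coset gives $|C| \leq 2K^{12} (20\sqrt{t})^k |C|^{1-1/(4t)}$ for a zero-error code $C$. This yields the following.

\begin{corollary}
Let $G$ be a graph on $\Fset_2^m$ whose complement is $K_{t,t}$-free, where $t \geq 2$. Every zero-error code $C$ of length $k$ for $G$ with $|C+C| \leq K|C|$ satisfies $|C| \leq (2K^{12})^{4t} \cdot (400t)^{2tk}$.
\end{corollary}

\subsection{Outline}
Section~\ref{sec:lower} contains the lower bounds on $s(H)$.
In Section~\ref{sec:rep} we construct the orthogonal representation, which applies to arbitrary codes and graphs.
In Section~\ref{sec:count} we analyze it for group codes and prove Theorems~\ref{thm:dichotomy},~\ref{thm:Ktt}, and~\ref{thm:main}.

\section{Lower Bounds}\label{sec:lower}

The lower bounds come from the connection between capacity and Ramsey colorings~\cite{ErdosMT71,AlonO95}. We only have to observe that it produces group codes.

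\begin{lemma}\label{lemma:ramsey}
Let $F$ be a connected graph with at least one edge. If the edges of $K_N$ can be colored with $k$ colors with no monochromatic copy of $F$, then $s(F) \geq N^{1/k}$.
\end{lemma}

\begin{proof}
Identify the vertices of $K_N$ with $\Z_N$ and the colors with $[k] = \{1,\ldots,k\}$.
Define $G$ on $[k] \times \Z_N$ by letting the edges of $\overline{G}$ be the pairs $\{(i,u),(i,v)\}$ for which $\{u,v\}$ has color $i$.
As $F$ is connected, $\overline{G}$ is $F$-free.
View $A_i = \{i\} \times \Z_N$ as a copy of the group $\Z_N$.
The $N$ words $((1,u),\ldots,(k,u))$, $u \in \Z_N$, form a subgroup of $A_1 \times \cdots \times A_k$.
The words of distinct $u$ and $v$ are adjacent in $\overline{G}$ in the coordinate given by the color of $\{u,v\}$, so this is a zero-error code.
\end{proof}

We use the following theorem, whose case $\ell=3$ is due to OpenAI.

\begin{theorem}[\cite{Steiner26}]\label{thm:steiner}
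For every odd $\ell \geq 3$ and every $L$, there are integers $k \geq 1$ and $N \geq L^k$ such that the edges of $K_N$ can be colored with $k$ colors with no monochromatic copy of $C_\ell$.
\end{theorem}

\begin{proposition}\label{prop:lower}
If $H$ is not bipartite then $s(H) = \infty$. For every $t \geq 2$, $s(K_{t,t}) \geq \lfloor 2^{t/2} \rfloor^{1/2}$.
\end{proposition}

\begin{proof}
A non-bipartite $H$ contains an odd cycle $C_\ell$. Then $s(H) \geq s(C_\ell)$, which is infinite by Lemma~\ref{lemma:ramsey} and Theorem~\ref{thm:steiner}.

For the second claim, let $N = \lfloor 2^{t/2} \rfloor$ and color the edges of $K_N$ at random with two colors.
The expected number of monochromatic copies of $K_{t,t}$ is at most $2 \binom{N}{t}^2 2^{-t^2} \leq 2/(t!)^2 < 1$.
Hence some coloring has none, and Lemma~\ref{lemma:ramsey} applies with $k=2$.
\end{proof}

\section{A Representation Adapted to a Code}\label{sec:rep}

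Throughout this section, $G$ is any graph on $V$ and $\Gamma$ is any subset of $V^k$.
For a word $x$ and a set $S \subseteq [k]$, we write $x_S$ for the restriction of $x$ to $S$.

\begin{definition}
A {\em box} is a tuple $B = (e_i)_{i \in T}$, where $T \subseteq [k]$ and every $e_i$ is an edge of $\overline{G}$.
A word $x$ {\em lies in} $B$ if $x_i \in e_i$ for all $i \in T$.
The box $B$ is {\em flexible} if for every nonempty $S \subseteq T$ there are two words $x,y \in \Gamma$ that lie in the box $(e_i)_{i \in S}$ and satisfy $x_S \neq y_S$.
For $x \in \Gamma$, let $w(x)$ be the number of flexible boxes in which $x$ lies.
\end{definition}

The empty box, with $T = \emptyset$, is flexible and every word lies in it. In particular, $w(x) \geq 1$.

\begin{proposition}\label{prop:bessel}
Every zero-error code $C \subseteq \Gamma$ for $G$ satisfies $|C|^2 \leq \sum_{x \in C} w(x)$.
\end{proposition}

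\begin{proof}
For every edge $e = \{u,v\}$ of $\overline{G}$, fix signs $\sigma(e,u), \sigma(e,v) \in \{-1,1\}$ with $\sigma(e,u) = -\sigma(e,v)$.
Assign to every $x \in \Gamma$ a real vector $\varphi_x$ indexed by the flexible boxes. Its entry at $B = (e_i)_{i \in T}$ is
\[ \varphi_x(B) = \prod_{i \in T} \sigma(e_i,x_i) \]
if $x$ lies in $B$, and is $0$ otherwise. Then $\|\varphi_x\|^2 = w(x)$, and the entry at the empty box is $1$.

We claim that $\varphi_x$ and $\varphi_y$ are orthogonal for all distinct $x,y \in C$.
Fix a coordinate $j$ for which $e = \{x_j,y_j\}$ is an edge of $\overline{G}$.
If both $x$ and $y$ lie in a box $(e_i)_{i \in T}$ with $j \in T$, then necessarily $e_j = e$.
Hence the boxes in which both words lie split into pairs $(B,B')$, where $B = (e_i)_{i \in T}$ has $j \notin T$, and $B'$ is obtained from $B$ by adding $e_j = e$.

In every such pair, $B$ is flexible if and only if $B'$ is.
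Indeed, the conditions for $B'$ are those for $B$ together with the conditions for the sets $S \subseteq T \cup \{j\}$ that contain $j$.
The latter always hold, since $x$ and $y$ lie in $B'$ and differ at $j$.
When the two boxes are flexible,
\[ \varphi_x(B') \varphi_y(B') = \sigma(e,x_j) \sigma(e,y_j) \cdot \varphi_x(B) \varphi_y(B) = -\varphi_x(B) \varphi_y(B). \]
The terms of $\langle \varphi_x, \varphi_y \rangle$ thus cancel in pairs, which proves the claim.

Now apply Bessel's inequality to the orthonormal vectors $\varphi_x/\|\varphi_x\|$, $x \in C$, and to the unit vector supported on the empty box.
This gives $\sum_{x \in C} 1/w(x) \leq 1$, and the proposition follows from the Cauchy--Schwarz inequality.
\end{proof}

To count flexible boxes, we use the following consequence of the definition.
An {\em ordered partition} of a set $T$ is a sequence $(D_1,\ldots,D_s)$ of disjoint nonempty sets whose union is $T$.

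\begin{lemma}\label{lemma:peel}
Suppose that $x \in \Gamma$ lies in a flexible box $(e_i)_{i \in T}$, and write $e_i = \{x_i,z_i\}$ for $i \in T$.
Then there is an ordered partition $(D_1,\ldots,D_s)$ of $T$ such that for every $j \in [s]$, some word of $\Gamma$ agrees with $x$ on $D_1 \cup \cdots \cup D_{j-1}$ and with $z$ on $D_j$.
\end{lemma}

\begin{proof}
We use induction on $|T|$, the case $T = \emptyset$ being trivial.
If $T \neq \emptyset$, two words of $\Gamma$ lie in the box and differ on $T$. One of them, say $y$, satisfies $y_T \neq x_T$.
Let $D = \{i \in T \mid y_i \neq x_i\}$. Then $y$ agrees with $x$ on $T \setminus D$ and with $z$ on $D$.
The box $(e_i)_{i \in T \setminus D}$ is flexible, so the induction hypothesis gives an ordered partition of $T \setminus D$. Append $D$ to it as the last set.
\end{proof}

\section{Bipartite Graphs}\label{sec:count}

In this section we prove Theorem~\ref{thm:main} by bounding $\sum_{x \in \Gamma} w(x)$.
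Fix an integer $t \geq 2$, a graph $G$ on $V$ whose complement is $K_{t,t}$-free, and a group code $\Gamma \subseteq V^k$.
For $S \subseteq [k]$, let $\Gamma_S = \{x_S \mid x \in \Gamma\}$ and $g(S) = |\Gamma_S|$. In particular, $g(\emptyset)=1$.

\subsection{Projections of Group Codes}

We first record two standard properties of group codes.

\begin{lemma}\label{lemma:group}
The following hold.
\begin{enumerate}
\item\label{itm:fibers} For $R \subseteq S \subseteq [k]$, every element of $\Gamma_R$ has exactly $g(S)/g(R)$ extensions in $\Gamma_S$.
\item\label{itm:divides} For $X,Y \subseteq [k]$, the integer $g(X \cup Y) \cdot g(X \cap Y)$ divides $g(X) \cdot g(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~\ref{itm:fibers} holds because the restriction map from $\Gamma_S$ onto $\Gamma_R$ is a group homomorphism.

For Item~\ref{itm:divides}, let $N_S$ be the kernel of the restriction map from $\Gamma$ onto $\Gamma_S$, so that $g(S) = |\Gamma|/|N_S|$.
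The subgroups $N_X$ and $N_Y$ are normal in $\Gamma$, and their intersection is $N_{X \cup Y}$.
Hence $N_X N_Y$ is a subgroup of order $|N_X| |N_Y|/|N_{X \cup Y}|$. It is contained in $N_{X \cap Y}$, and its index there is
\[ \frac{|N_{X \cap Y}| \cdot |N_{X \cup Y}|}{|N_X| \cdot |N_Y|} = \frac{g(X) \cdot g(Y)}{g(X \cup Y) \cdot g(X \cap Y)}. \qedhere \]
\end{proof}

The forbidden subgraph enters only through the next lemma.

\begin{lemma}\label{lemma:pairs}
Let $R,P \subseteq [k]$ be disjoint and let $u \in \Gamma_R$.
The number of pairs $a,b \in V^P$ such that $(u,a)$ and $(u,b)$ belong to $\Gamma_{R \cup P}$, and $\{a_i,b_i\}$ is an edge of $\overline{G}$ for all $i \in P$, is at most
\[ 3^{|P|} \cdot \Big( \frac{g(R \cup P)}{g(R)} \Big)^{2-1/t}. \]
\end{lemma}

\begin{proof}
We first show that for any two $m$-subsets $X,Y$ of $V$, at most $3m^{2-1/t}$ pairs in $X \times Y$ are adjacent in $\overline{G}$.
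Since $\overline{G}$ has no loops, these pairs form a $K_{t,t}$-free bipartite graph between a copy of $X$ and a copy of $Y$, even if $X$ and $Y$ intersect.
For $m \geq t$, the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KovariST54} bounds their number by
\[ (t-1)^{1/t} m^{2-1/t} + (t-1)m \leq 2(t-1)^{1/t} m^{2-1/t} \leq 3m^{2-1/t}. \]
For $m<t$, their number is at most $m^2 \leq t^{1/t} m^{2-1/t} \leq 3m^{2-1/t}$.

Now write $P = \{i_1,\ldots,i_d\}$ and $m_j = g(R \cup \{i_1,\ldots,i_j\})/g(R \cup \{i_1,\ldots,i_{j-1}\})$.
Choose $a$ and $b$ one coordinate at a time.
Given their first $j-1$ coordinates, each of $a_{i_j}$ and $b_{i_j}$ ranges over a set of size $m_j$ by Lemma~\ref{lemma:group}, so there are at most $3m_j^{2-1/t}$ choices for this pair.
The lemma follows since $m_1 \cdots m_d = g(R \cup P)/g(R)$.
\end{proof}

\subsection{Covering the Ordered Partitions}

Lemmas~\ref{lemma:peel} and~\ref{lemma:pairs} give a good bound on the number of boxes associated with one ordered partition.
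However, there are at least $k!$ ordered partitions, which is too many for a union bound.
We show that exponentially many objects can stand in for all of them.

\begin{definition}
A {\em scheme} on a set $T \subseteq [k]$ is a sequence of pairs $(P_1,R_1),\ldots,(P_q,R_q)$ such that $(P_1,\ldots,P_q)$ is an ordered partition of $T$, $R_h \subseteq P_1 \cup \cdots \cup P_{h-1}$ for all $h \in [q]$, and
\begin{equation}\label{eq:scheme}
\prod_{h=1}^{q} \frac{g(R_h \cup P_h)}{g(R_h)} = g(T).
\end{equation}
The scheme {\em covers} an ordered partition $(D_1,\ldots,D_s)$ of $T$ if for every $h \in [q]$ there is $j \in [s]$ with $P_h \subseteq D_j$ and $R_h \subseteq D_1 \cup \cdots \cup D_{j-1}$.
\end{definition}

\begin{lemma}\label{lemma:schemes}
There is a family of at most $(128t)^k \cdot |\Gamma|^{1/(2t)}$ schemes such that every ordered partition of every subset of $[k]$ is covered by a scheme in the family.
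\end{lemma}

\begin{proof}
Fix an ordered partition $(D_1,\ldots,D_s)$ of a set $T \subseteq [k]$, and put $Q_j = D_1 \cup \cdots \cup D_j$ and $Q_0 = \emptyset$.
We associate with it a {\em type} $(T,r,v)$, where $r$ and $v$ are integer vectors, and a scheme that covers it.
We then show that the pairs of this scheme depend only on the type, and that there are few types.

\paragraph{The vector $r$.}
Order $T$ linearly so that $D_1$ comes first, then $D_2$, and so on.
For $i \in T$, let $I_i$ be the set of elements that precede $i$, and let $m_i$ be the integer $g(I_i \cup \{i\})/g(I_i)$.
For $S \subseteq T$, put $m(S) = \prod_{i \in S} m_i$. By telescoping,
\[ g(S) = \prod_{i \in S} \frac{g((S \cap I_i) \cup \{i\})}{g(S \cap I_i)}. \]
Lemma~\ref{lemma:group}, applied with $X = (S \cap I_i) \cup \{i\}$ and $Y = I_i$, shows that the factor corresponding to $i$ is an integer multiple of $m_i$.
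Hence $m(S)$ divides $g(S)$.

Call $S \subseteq T$ {\em tight} if $m(S) = g(S)$. Every initial segment of the linear order is tight, including $\emptyset$ and $T$.
If $X$ and $Y$ are tight, then
\[ m(X \cup Y) \, m(X \cap Y) = g(X) \, g(Y) \geq g(X \cup Y) \, g(X \cap Y) \geq m(X \cup Y) \, m(X \cap Y), \]
so $X \cup Y$ and $X \cap Y$ are tight too.

Let $\nu(n)$ be the number of prime factors of $n$, counted with multiplicity, and define $r_i = \nu(m_i)$ for $i \in T$.
Since $m(S)$ divides $g(S)$, the set $S$ is tight if and only if $\sum_{i \in S} r_i = \nu(g(S))$.
Therefore $T$ and $r$ determine the tight sets. Note also that
\begin{equation}\label{eq:r}
\sum_{i \in T} r_i = \nu(g(T)) \leq \log_2 |\Gamma|.
\end{equation}

\paragraph{The vector $v$.}
For $a,b \in T$, write $a \preceq b$ if every tight set that contains $b$ also contains $a$.
Since initial segments are tight, $a \preceq b$ implies that $a=b$ or that $a$ precedes $b$. So $\preceq$ is a partial order.
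A set $S$ is tight if and only if it is closed downward under $\preceq$.
One direction holds by definition. For the other, a downward closed $S$ is the union over $b \in S$ of the sets $\{a \mid a \preceq b\}$, each of which is an intersection of tight sets.

Consider the graph on $T$ in which two distinct elements are adjacent if they are comparable under $\preceq$ and belong to the same $D_j$.
Call its connected components {\em parts}, and choose a spanning tree in each part.
Write every tree edge as $(a,b)$ with $a \preceq b$, and define
\[ v = \sum_{(a,b)} (\mathbf{1}_b - \mathbf{1}_a) \in \Z^T, \]
where the sum is over all tree edges and $\mathbf{1}_a$ is the unit vector at $a$.
If $S$ is tight, then $b \in S$ implies $a \in S$ for every tree edge $(a,b)$.
It follows that $-\sum_{i \in S} v_i$ is the number of tree edges with exactly one endpoint in $S$.
Thus a tight set $S$ is a union of parts if and only if $\sum_{i \in S} v_i = 0$.

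Let $\calL$ be the collection of the tight sets that are unions of parts.
It is closed under intersection, and by the above it is determined by the type $(T,r,v)$.

\paragraph{The scheme.}
Every $Q_j$ belongs to $\calL$. Moreover, for every part $P \subseteq D_j$, the set $Q_{j-1} \cup P$ belongs to $\calL$.
To see this, suppose that $a \preceq b$ with $b \in P$. Then $a \in Q_j$, and if $a \in D_j$ then $a$ is in the same part as $b$.
So $Q_{j-1} \cup P$ is closed downward, and it is a union of parts.

Consequently, for any two distinct parts, some member of $\calL$ contains one and not the other.
The parts are therefore determined by $\calL$: two elements are in the same part exactly when no member of $\calL$ separates them.

For a part $P \subseteq D_j$, let $U_P$ be the smallest member of $\calL$ that contains $P$, and put $R_P = U_P \setminus P$.
These sets are determined by $\calL$ as well.
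Since $U_P \subseteq Q_{j-1} \cup P$, we have
\[ R_P = U_P \cap Q_{j-1}. \]
Hence $R_P \subseteq Q_{j-1}$, and both $R_P$ and $U_P$ are tight. It follows that $g(R_P \cup P)/g(R_P) = m(P)$.
The product of these ratios over all parts is $m(T) = g(T)$.
Thus, listing the pairs $(P,R_P)$ with the parts of $D_1$ first, then those of $D_2$, and so on, we obtain a scheme that covers $(D_1,\ldots,D_s)$.

The set of pairs $(P,R_P)$ depends only on the type, and whether a scheme covers an ordered partition does not depend on the order in which its pairs are listed.
So one scheme for each type suffices.

\paragraph{The number of types.}
There are $2^k$ choices for $T$.
There are fewer than $k$ tree edges, so $v$ is the difference of two nonnegative integer vectors whose entries sum to at most $k$. This leaves at most $\binom{2k}{k}^2 \leq 16^k$ choices for $v$.
By~\eqref{eq:r}, the number of choices for $r$ is at most
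\[ |\Gamma|^{1/(2t)} \cdot \sum_{r \in \Z_{\geq 0}^T} 2^{-\sum_i r_i/(2t)} \leq |\Gamma|^{1/(2t)} \cdot \big( 1-2^{-1/(2t)} \big)^{-k} \leq |\Gamma|^{1/(2t)} \cdot (4t)^k, \]
where we used that $1-2^{-x} \geq x/2$ for $x \in [0,1]$.
Multiplying the three bounds completes the proof.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sum $\sum_{x \in \Gamma} w(x)$ counts the pairs $(x,B)$ in which $x \in \Gamma$ lies in a flexible box $B = (e_i)_{i \in T}$.
Such a pair is determined by $x$, by $T$, and by the word $z \in V^T$ with $e_i = \{x_i,z_i\}$.

Given such a pair, take the ordered partition of Lemma~\ref{lemma:peel}, and a scheme $(P_1,R_1),\ldots,(P_q,R_q)$ on $T$ from the family of Lemma~\ref{lemma:schemes} that covers it.
By the definition of covering, for every $h \in [q]$ some word of $\Gamma$ agrees with $x$ on $R_h$ and with $z$ on $P_h$. Hence
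\begin{equation}\label{eq:member}
(x_{R_h},x_{P_h}) \in \Gamma_{R_h \cup P_h} \quad \mbox{and} \quad (x_{R_h},z_{P_h}) \in \Gamma_{R_h \cup P_h}.
\end{equation}

Fix a scheme on $T$, and let us count the pairs $(x,z)$ that satisfy~\eqref{eq:member} for all $h$ and in which $\{x_i,z_i\}$ is an edge of $\overline{G}$ for all $i \in T$.
Choose $(x_{P_h},z_{P_h})$ for $h=1,\ldots,q$ in turn.
At step $h$ the word $x_{R_h}$ is already known, so Lemma~\ref{lemma:pairs} bounds the number of choices.
By~\eqref{eq:scheme}, there are at most $3^{|T|} g(T)^{2-1/t}$ choices for $(x_T,z)$ altogether.
Every $x_T$ has at most $|\Gamma|/g(T)$ extensions in $\Gamma$, so the number of pairs $(x,z)$ is at most
\[ 3^{|T|} \cdot g(T)^{1-1/t} \cdot |\Gamma| \leq 3^k \cdot |\Gamma|^{2-1/t}. \]

Summing over the schemes in the family and applying Proposition~\ref{prop:bessel}, we get
\[ |C|^2 \leq \sum_{x \in \Gamma} w(x) \leq (384t)^k \cdot |\Gamma|^{2-1/(2t)}. \]
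The theorem follows by taking square roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ktt}]
The lower bound is given in Proposition~\ref{prop:lower}.
For the upper bound, let $\Gamma$ be a zero-error group code of length $k$ for a graph whose complement is $K_{t,t}$-free.
Theorem~\ref{thm:main} with $C = \Gamma$ gives $|\Gamma|^{1/(4t)} \leq (20\sqrt{t})^k$, that is, $|\Gamma|^{1/k} \leq (400t)^{2t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
A bipartite graph $H$ is a subgraph of $K_{t,t}$ for some $t \geq 2$. Then $s(H) \leq s(K_{t,t})$, which is finite by Theorem~\ref{thm:Ktt}.
For a non-bipartite $H$, Proposition~\ref{prop:lower} shows that $s(H)$ is infinite.
\end{proof}

\begin{remark}
The group structure was used only through Lemma~\ref{lemma:group}, so Theorem~\ref{thm:main} holds for every code $\Gamma$ that satisfies the two items of that lemma.
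This includes all MDS codes, linear or not. Indeed, for an MDS code with $q^d$ words over an alphabet of size $q$, the fibers of every projection have equal sizes and $g(S) = q^{\min(|S|,d)}$.
\end{remark}

\end{document}
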